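\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{conv*}{Conventions}

\DeclareMathOperator{\cox}{Cox}
\DeclareMathOperator{\clg}{Cl}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\vlog}{v^{\log}}

\begin{document}
\centerline{\bf LOG TERMINALITY OF COX RINGS IN COMPLEXITY ONE}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vezier proved that the Cox ring of an almost homogeneous variety of complexity one has log terminal singularities exactly when its algebra of $U$-invariants is Platonic. We give a direct proof, which estimates discrepancies on the total coordinate space by means of one explicit $1$-form. It uses neither rational singularities nor the known criterion for torus actions. It also applies to all complete normal rational varieties of complexity one, and shows that log terminality, if it fails, already fails in codimension two. A last, independent section gives a short proof of Vezier's theorem on iteration of Cox rings.
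\end{abstract}

\section{Introduction}

The \textit{Cox ring} $\cox(X)$ of a normal variety $X$ gathers the sections of all divisorial sheaves on $X$ into one $\clg(X)$-graded algebra (\cite{ADHL}). If it is finitely generated, it defines an affine variety $\tX$, the \textit{total coordinate space}. The singularities of $\tX$ reflect the global geometry of $X$. For instance, when $X$ is projective and $\mathbb{Q}$-factorial, they are log terminal exactly when $X$ is of Fano type (\cite{GOST}).

Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $U$ its unipotent radical. Suppose that $X$ is a rational $G$-variety of \textit{complexity one}, meaning that general $B$-orbits have codimension one. There is then a rational quotient $\pi:X\dashrightarrow\PP^1$ by $B$. Let $m_x$ be the largest coefficient of the divisor $\pi^*(x)$, and put
\[
\delta:=\sum_{x\in\PP^1}\Big(1-\frac1{m_x}\Big).
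\]
We prove the following criterion (\ref{Prop_Pres}, \ref{Prop_Suff}, \ref{Prop_Nec}).

\begin{thm*}
Let $X$ be a normal rational $G$-variety of complexity one with $\Oo(X)^*=k^*$ and $\Oo(X)^G=k$. Then
\[
\tX\textrm{ has log terminal singularities}\iff\delta<2\iff\cox(X)^U\textrm{ is a Platonic ring}.
\]
If $\delta\geq2$, then $\tX$ fails to be log terminal along a subvariety of codimension two.
\end{thm*}

An almost homogeneous variety of complexity one is rational and satisfies $\Oo(X)^G=k$. The statement therefore contains Vezier's theorem \cite[Thm 3.4.3]{V}.

The proof in \cite{V} is a reduction to torus actions. It first exchanges log terminal for rational singularities. It then passes from $\tX$ to $Y:=\spec\cox(X)^U$ by \cite[Thm D.5]{Tim}, a result which rests on the theorems of Boutot and Elkik on quotients and deformations of rational singularities. Finally it realizes $Y$ as a total coordinate space, applies the criterion of Arzhantsev, Braun, Hausen and Wrobel (\cite[Thm 1]{ABHW}), and compares the equations of $\cox(Y)$ and $\cox(X)^U$ case by case.

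None of these steps is needed here. In Section \ref{Sec_Total}, we write $\pi=b/a$ with $a,b\in\cox(X)$, and divide $a\,db-b\,da$ by the equation of its divisor of zeroes. This gives a $1$-form $\beta$ on $\tX$. When $\delta<2$, we contract a volume form with vector fields to obtain a multiple of $\beta$, and a single inequality bounds the discrepancies (Section \ref{Sec_Suff}). When $\delta\geq2$, blowing up the ideal $(a,b)$ produces a divisor of discrepancy $\leq-1$ (Section \ref{Sec_Nec}). Apart from the basic facts recalled in Section \ref{Sec_Gen}, we use only equivariant resolution and the vanishing of $H^1$ for dominant line bundles on $G/B$.

Several ingredients come from earlier work. The inequality $\delta<2$ is the one met by Liendo and S\"u{\ss} for torus actions (\cite{LS}), and by Langlois and Terpereau for horospherical actions (\cite{LT}). The form $\beta$ is a counterpart of the formulas for the canonical divisor in these papers and in \cite{LL}, and the use of vector fields follows the spherical case (\cite{Brion}). The presentation of $\cox(X)^U$ is due, in various degrees of generality, to Hausen and S\"u{\ss}, Ponomareva, and Vezier (\cite{HS}, \cite{Pon}, \cite{V}); it serves here only to interpret the word ``Platonic''. That $\tX$ is $1$-Gorenstein is due to Braun (\cite{Braun}). Lemma \ref{Lem_Fields} is a special case of a theorem of Panyushev on normal bundles (\cite{Pan}, see also \cite{TZ}). We prove these last three results in the form we need.

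Section \ref{Sec_Iter} treats the other theorem announced in the introduction of \cite{V}, on iteration of Cox rings. It plays no role in the criterion.

\begin{conv*}
The base field $k$ is algebraically closed of characteristic zero. Varieties are irreducible, and \textit{almost homogeneous} means normal with a dense orbit. Modules over algebraic groups are rational. We write $\wt(f)$ for the weight of a $B$-eigenvector $f$, and $k_\chi$ for the one-dimensional $B$-module of weight $\chi$. Recall that $B$-eigenvectors in a $G$-module have dominant weights. A normal variety is \textit{log terminal} if it is $\mathbb{Q}$-Gorenstein and has a resolution whose discrepancies are all $>-1$.
\end{conv*}

\section{The total coordinate space in complexity one}
\label{Sec_Total}

\subsection{Generalities}
\label{Sec_Gen}

By Rosenlicht's theorem, an action of an algebraic group has a geometric quotient on some dense stable open subset (\cite{Ros}). In particular, the codimension of general orbits is the transcendence degree of the field of invariants. For a connected solvable group, the function field is moreover purely transcendental over the field of invariants (\cite{Pop}). So a $G$-variety $X$ of complexity one is rational if and only if $k(X)^B=k(t)$ for some $t$. If $X$ is almost homogeneous, this holds by L\"uroth's theorem, because $k(X)^B$ embeds in the rational field $k(G)$.

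Let $X$ be a normal rational $G$-variety of complexity one with $\Oo(X)^*=k^*$. Then $\clg(X)$ is finitely generated, and $R:=\cox(X)$ is a finitely generated normal domain (\cite{Knop}, \cite[1.5.1, 4.3.1.5]{ADHL}). Put $\tX:=\spec R$ and $n:=\dim\tX$, and let $\Gamma$ be the diagonalizable group with character group $\clg(X)$. We use the following standard facts (\cite[1.5.2, 1.6.1, 4.2.3.2]{ADHL}).
\begin{itemize}
\item An open subset of $\tX$, with complement of codimension $\geq2$, is a $\Gamma$-torsor over the smooth locus $X_{\rm sm}$. We denote its projection by $q$.
\item For each effective divisor $D$ on $X$ there is a homogeneous $s_D\in R$, unique up to a scalar, with $\divi(s_D)=q^*D$. All non-zero homogeneous elements are of this form.
\item After replacing $G$ by a finite cover, the $G$-action lifts to $\tX$ and commutes with $\Gamma$.
\end{itemize}
By uniqueness, $s_D$ is a $B$-eigenvector if and only if $D$ is $B$-stable. The connected reductive group $G_1:=G\times\Gamma^\circ$ has the Borel subgroup $B_1:=B\times\Gamma^\circ$. It acts on $\tX$ with complexity one, because $k(\tX)^{B_1}$ is finite over $k(\tX)^{B\times\Gamma}=k(t)$.

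Let $\pi:X\dashrightarrow\PP^1$ be the map defined by $t$. The \textit{fibers} $F_x:=\pi^*(x)$ are effective $B$-stable divisors, no two of which share a component. A component $D$ of $F_x$ is said to \textit{lie over} $x$, and $n_D$ denotes its coefficient. The other prime divisors, on which $t$ is non-constant, are \textit{horizontal}. We use the same words on $\tX$. By Rosenlicht's theorem and generic smoothness, all but finitely many fibers are prime, and only finitely many horizontal prime divisors of $X$ are $B$-stable.

\subsection{The algebra $\cox(X)^U$}

Until the end of Section \ref{Sec_Log}, we assume that $\Oo(X)^G=k$. Then no fiber $F_x$ is zero. Otherwise, a function on $\PP^1$ with its only pole at $x$ would give a non-constant element of $\Oo(X)^B=\Oo(X)^G$. Put
\[
a:=s_{F_\infty},\qquad b:=ta,\qquad \ell_\infty:=a,\qquad \ell_x:=b-xa\quad(x\in k).
\]
The $\ell_x$ are $B$-eigenvectors of the same degree and the same weight $\lambda$, and $\divi(\ell_x)=q^*F_x$. We scale the $s_D$, for $D$ prime, so that
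\begin{equation}\label{Eq_Fiber}
\ell_x=\prod_{D\textrm{ over }x}s_D^{n_D}.
\end{equation}
An effective $B$-stable divisor $M$ is \textit{fiber-free} if there is no $x$ with $M\geq F_x$.

\begin{lem}\label{Lem_Eigen}
Let $M$ be fiber-free and $d\geq0$. The $B\times\Gamma$-eigenspace of $R$ containing $s_Ma^d$ has the basis $(s_Ma^ib^j)_{i+j=d}$.
\end{lem}
\begin{proof}
Its non-zero elements are the $\psi s_Ma^d$, with $\psi\in k(t)^*$, such that $M+\pi^*(\divi(\psi)+d[\infty])\geq0$. As $M$ is fiber-free, this amounts to $\divi(\psi)+d[\infty]\geq0$ on $\PP^1$. That is, $\psi$ is a polynomial of degree $\leq d$.
\end{proof}

Choose distinct points $x_0,\dots,x_r$, $r\geq1$, including all those whose fiber is not prime. Take a variable $T_D$ for each $B$-stable prime divisor $D$ that is horizontal or lies over some $x_i$, and consider
\[
S:=k[a,b,(T_D)_D]\Big/\Big(\ell_{x_i}-\prod_{D\textrm{ over }x_i}T_D^{n_D}\Big)_{0\leq i\leq r},
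\]
where $a,b$ are viewed as variables. Eliminating $a$ and $b$ exhibits $S$ as the trinomial algebra with exponent vectors $(n_D)_{D\textrm{ over }x_i}$. Following \cite{ABHW} and \cite[3.3.6, 3.3.7]{V}, it is called \textit{Platonic} if $r=1$, or if every tuple made of one entry from each exponent vector is, up to order, one of
\[
(5,3,2),\quad(4,3,2),\quad(3,3,2),\quad(l,2,2),\quad(l,l',1),
\]
followed by entries equal to $1$.

\begin{prop}\label{Prop_Pres}
The map $T_D\mapsto s_D$ induces an isomorphism $S\simeq R^U$. This ring is Platonic if and only if $\delta<2$.
\end{prop}
\begin{proof}
The algebra $R^U$ is the direct sum of the $B\times\Gamma$-eigenspaces. Every effective $B$-stable divisor is the sum of a fiber-free divisor and of fibers. So each non-zero eigenspace is as in \ref{Lem_Eigen}, with $M$ determined as its fixed part and $d+1$ as its dimension. Hence the $s_Ma^ib^j$ form a basis of $R^U$. The corresponding monomials span $S$, because the relations lower the $T$-degree of any other monomial. This gives the isomorphism.

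The tuples listed above are exactly the solutions of $\sum(1-1/l_i)<2$ in positive integers. The left side is largest for the choice $l_i=m_{x_i}$, where it equals $\delta$.
\end{proof}

\subsection{Two differential forms}

The relative tangent bundle of the torsor $q$ is trivial, and the pullback by $q$ of any divisor is principal. So the canonical class of $\tX$ is trivial: there is a rational $n$-form $\omega$ on $\tX$ with $\divi(\omega)=0$. Our second form is
\[
\beta:=\frac{a\,db-b\,da}{h}=\frac{a^2\,dt}{h},\qquad\textrm{where}\quad h:=\prod_{x\in\PP^1}\ \prod_{D\textrm{ over }x}s_D^{n_D-1}.
\]
For any $x\neq y$ we have, up to a non-zero constant,
\begin{equation}\label{Eq_Beta}
\beta=\frac{\ell_y^2}{h}\,d\Big(\frac{\ell_x}{\ell_y}\Big)=\frac{\ell_x\ell_y}{h}\Big(\frac{d\ell_x}{\ell_x}-\frac{d\ell_y}{\ell_y}\Big).
\end{equation}

\begin{lem}\label{Lem_Beta}
The form $\beta$ is regular and non-zero at the generic point of every prime divisor $P$ of $\tX$.
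\end{lem}
\begin{proof}
If $P$ is horizontal, then $a$ and $h$ are units at this point, and $dt$ is regular and non-zero there. Otherwise $P$ is a component of the reduced divisor $q^*D$, for some $D$ over some $x$. Then $\ell_y$ is a unit and $\ell_x/\ell_y$ has order $n_D$. So $d(\ell_x/\ell_y)$ has order $n_D-1$, as does $h$.
\end{proof}

Let $Z\rightarrow\tX$ be a proper birational morphism with $Z$ normal, $E\subset Z$ a prime divisor, and $v:=\ord_E$. Choose a uniformizer $z\in\Oo_{Z,E}$, and $w_2,\dots,w_n\in\Oo_{Z,E}$ restricting to a transcendence basis of $k(E)$. Then $dz/z,dw_2,\dots,dw_n$ is a basis of the $\Oo_{Z,E}$-module of logarithmic $1$-forms. The dual module consists of the vector fields tangent to $E$. For a rational $p$-form $\alpha$, let $\vlog(\alpha)$ be the least order of its coefficients in the induced basis of logarithmic $p$-forms. For $f\in k(\tX)^*$ we have
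\[
\vlog(f\alpha)=v(f)+\vlog(\alpha),\qquad\vlog(df/f)\geq0.
\]
The discrepancy of $E$ is the integer $\vlog(\omega)-1$. Hence $\tX$ is log terminal if and only if $\omega$ is regular on some resolution. In that case $\vlog(\omega)>0$ for every $Z$ and $E$, since the rational map from $Z$ to the resolution is defined at the generic point of $E$.

\section{Log terminality}
\label{Sec_Log}

\subsection{The case $\delta<2$}
\label{Sec_Suff}

\begin{prop}\label{Prop_Suff}
If $\delta<2$, then $\tX$ is log terminal.
\end{prop}
\begin{proof}
There is a $G_1$-equivariant resolution of singularities $\varphi:Z\rightarrow\tX$ (\cite[3.9.1, 3.36]{Kol}). Let $E$ be an exceptional prime divisor, and $v:=\ord_E$. We must show that $\vlog(\omega)>0$.

As $G_1$ is connected, $E$ is $G_1$-stable. By Lemma \ref{Lem_Fields} below, there are $\xi_1,\dots,\xi_{n-1}\in\Lie(B_1)$ which form part of a basis of the vector fields tangent to $E$. Evaluating on this basis, we see that the $1$-form
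\[
\alpha:=\omega(\xi_1,\dots,\xi_{n-1},\,\cdot\,)
\]
satisfies $\vlog(\alpha)=\vlog(\omega)$. Both $\alpha$ and $dt$ vanish on the $n-1$ independent fields $\xi_i$, so $\alpha=g\beta$ for some rational function $g$. Since $\alpha$ is regular on the smooth locus of $\tX$, Lemma \ref{Lem_Beta} gives $g\in R$. Thus
\[
\vlog(\omega)=v(g)+\vlog(\beta),\qquad v(g)\geq0.
\]

On the plane $ka+kb$, the valuation $v$ takes its minimal value $\mu\geq0$ outside at most one line. So there is a point $x$ such that $\nu:=v(\ell_x)\geq\mu$, and $v(\ell_y)=\mu$ for all $y\neq x$. For $D$ over any point $y$ we have $n_D-1\leq(1-1/m_y)n_D$ and $v(s_D)\geq0$. By (\ref{Eq_Fiber}), it follows that
\[
v(h)\leq\sum_{y\in\PP^1}\Big(1-\frac1{m_y}\Big)v(\ell_y)=\delta\mu+\Big(1-\frac1{m_x}\Big)(\nu-\mu).
\]
Now (\ref{Eq_Beta}) yields
\[
\vlog(\beta)\ \geq\ \nu+\mu-v(h)\ \geq\ (2-\delta)\mu+\frac{\nu-\mu}{m_x}.
\]
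The right side is positive if $\nu>0$, and zero if $\nu=0$. It remains to show that $v(g)>0$ when $\nu=0$.

The ideal of $\varphi(E)$ is non-zero and $B_1$-stable, so it contains a $B_1$-eigenvector by the Lie--Kolchin theorem. Hence $\varphi(E)$ lies in a $B_1$-stable prime divisor $P$ of $\tX$. As $\nu=0$, no $\ell_y$ vanishes on $P$, so $P$ is horizontal. The $\xi_i$ are tangent to the general fibers of $t_{|P}$, which have dimension $n-2$. They are therefore linearly dependent along $P$. So $\alpha$ vanishes along $P$, and so does $g$ by \ref{Lem_Beta}. This gives $v(g)>0$.
\end{proof}

\begin{lem}\label{Lem_Fields}
Let $E$ be a $G_1$-stable prime divisor in an equivariant resolution $Z$ of $\tX$. Then some $n-1$ elements of $\Lie(B_1)$ form part of a basis of the $\Oo_{Z,E}$-module of vector fields tangent to $E$.
\end{lem}
\begin{proof}
Let $\Nn$ be the normal bundle of $E_{\rm sm}$ in $Z$, a $G_1$-variety with function field $k(E)(z)$. If an element of $\Lie(B_1)$ acts on $Z$ as $c_1z\partial_z+\sum_{i\geq2}c_i\partial_{w_i}$, then it acts on $\Nn$ by the same formula with the $c_i$ restricted to $E$. So we must show that general $B_1$-orbits in $\Nn$ have dimension $\geq n-1$, that is, that $k(\Nn)^{B_1}$ has transcendence degree $\leq1$.

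A function $f\in k(\tX)^*$ of order $d$ along $E$ has a leading term $z^d\,(f/z^d)_{|E}\in k(\Nn)$. Taking leading terms is multiplicative and equivariant. The leading terms of the elements of $R$ span the $G_1$-algebra
\[
\gr R=\bigoplus_{d\geq0}I_d/I_{d+1},\qquad I_d:=\{f\in R\mid v(f)\geq d\}.
\]
Its fraction field contains all leading terms, hence equals $k(\Nn)$.

Let $\psi\in k(\Nn)^{B_1}$ be non-zero. Its ideal of denominators in $\gr R$ contains a $B_1$-eigenvector, so $\psi$ is a quotient of two eigenvectors of the same weight. By complete reducibility of $G_1$-modules, their components in the $I_d/I_{d+1}$ lift to eigenvectors of that weight in $I_d$. The ratios of these lifts lie in $K:=k(\tX)^{B_1}$. Hence $\psi$ belongs to the field generated by the leading terms of elements of $K^*$. Any two elements of $K^*$ are algebraically dependent. So are their leading terms, as one sees by keeping the monomials of least order in a relation. This field therefore has transcendence degree $\leq1$.
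\end{proof}

\subsection{The case $\delta\geq2$}
\label{Sec_Nec}

\begin{prop}\label{Prop_Nec}
If $\delta\geq2$, then there is a prime divisor over $\tX$ of discrepancy $\leq-1$ whose image in $\tX$ has codimension two.
\end{prop}
\begin{proof}
For each $i$, choose $D_i$ over $x_i$ with the maximal coefficient $m_i:=m_{x_i}$. Put $s_i:=s_{D_i}$, and write
\[
\ell_{x_i}=u_is_i^{m_i},\qquad u:=\prod_iu_i.
\]
We first show that the zero set $V(a,b)\subset\tX$ is not contained in $V(u)$. Suppose that it is. Then $u^N\in(a,b)$ for some $N\geq1$, and so
\[
f:=u^N\prod_is_i^{m_i-1}\in(a,b).
\]
Since $m_i\wt(s_i)=\lambda-\wt(u_i)$, the weight
\[
\chi:=\wt(f)-2\lambda=(\delta-2)\lambda+\sum_i\Big(N-1+\frac1{m_i}\Big)\wt(u_i)
\]
is dominant. Consider the $B$-module $L:=\{(g_1,g_2)\in R^2\mid ag_1+bg_2\in kf\}$. As $R$ is normal and the divisors of $a$ and $b$ share no component, the solutions of $ag_1+bg_2=0$ are the pairs $(bg,-ag)$ with $g\in R$. This gives an exact sequence of $B$-modules
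\[
0\rightarrow R\rightarrow L\otimes k_{-\lambda}\rightarrow k_\chi\rightarrow0,
\]
which splits by Lemma \ref{Lem_Split} below. Hence $f=ag_1+bg_2$ for some $B$-eigenvector $(g_1,g_2)$ of weight $\wt(f)-\lambda$. Passing to homogeneous components, we may assume that $ag_1$ and $bg_2$ lie in the $B\times\Gamma$-eigenspace of $f$. The divisor on $X$ defined by $f$ is fiber-free, because $D_i$ has coefficient $m_i-1$ in it. By \ref{Lem_Eigen}, this eigenspace is $kf$. So $a$ or $b$ divides $f$, which contradicts fiber-freeness.

We can thus choose an irreducible component $W$ of $V(a,b)$ not contained in $V(u)$. It has codimension two. The hypersurface $\{a\tau_1=b\tau_0\}$ of $\tX\times\PP^1$ has pure dimension $n$, while $V(a,b)\times\PP^1$ has dimension $n-1$. So this hypersurface is the closure of the graph of $t$. Let $Z$ be its normalization, $E\subset Z$ a prime divisor mapping onto $W\times\PP^1$, and $v:=\ord_E$. As $t$ is non-constant on $E$, all the $\ell_x$ have the same order $e>0$. As $v(u)=0$, we get $v(s_i)=e/m_i$ and $v(h)=\delta e$.

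Choose $w_3,\dots,w_n\in R$ which are algebraically independent on $W$, and put
\[
\eta:=\frac{da\wedge db}{h}\wedge dw_3\wedge\dots\wedge dw_n=\frac{a^2}{h}\,\frac{da}{a}\wedge dt\wedge dw_3\wedge\dots\wedge dw_n.
\]
We have $(da\wedge db)/h=(da/a)\wedge\beta=(db/b)\wedge\beta$. Along each prime divisor of $\tX$, one of $a,b$ is a unit, so $\eta$ is regular there by \ref{Lem_Beta}. Hence $\eta\in R\,\omega$. On the other hand, $t,w_3,\dots,w_n$ are algebraically independent on $E$, and $da/a$ has residue $e\neq0$. So $da/a,dt,dw_3,\dots,dw_n$ is a basis of the logarithmic $1$-forms along $E$. We conclude that
\[
\vlog(\omega)\leq\vlog(\eta)=v(a^2/h)=(2-\delta)e\leq0.\qedhere
\]
\end{proof}

\begin{lem}\label{Lem_Split}
Let $V$ be a $G$-module and $\chi$ a dominant weight. Every exact sequence of $B$-modules $0\rightarrow V\rightarrow V'\rightarrow k_\chi\rightarrow0$ splits.
\end{lem}
\begin{proof}
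By local finiteness, we may assume that $V$ is finite dimensional. The dual sequence defines an exact sequence of homogeneous vector bundles on $G/B$. Its first term $G\times^Bk_{-\chi}$ is a globally generated line bundle, so its $H^1$ vanishes by the Borel--Weil--Bott theorem (see \cite[II.4.5]{Jan}). Therefore the map
\[
H^0(G/B,G\times^B{V'}^*)\rightarrow H^0(G/B,G\times^BV^*)=V^*
\]
is surjective. It has a $G$-equivariant section by complete reducibility. Evaluating at the base point of $G/B$ gives a $B$-equivariant section of ${V'}^*\rightarrow V^*$.
\end{proof}

Propositions \ref{Prop_Pres}, \ref{Prop_Suff} and \ref{Prop_Nec} together prove the theorem of the introduction.

\section{Iteration of Cox rings}
\label{Sec_Iter}

Put $X_0:=X$, and let $X_{i+1}$ be the total coordinate space of $X_i$. Provided that the $X_i$ have only constant units, the sequence continues until $\clg(X_i)=0$ or $\cox(X_i)$ is not finitely generated. For torus actions it was studied in \cite{ABHW} and \cite{HW}. The next statement is \cite[Thm 3.5.2]{V}. We keep Vezier's idea of a tower of Galois covers of $\PP^1$, and shorten the argument by describing the tower through Kummer theory.

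\begin{thm*}
Let $X$ be a normal rational $G$-variety of complexity one. Suppose that all the $X_i$ have only constant units; this holds if $\Oo(X)^*=k^*$ and $\Oo(X)^G=k$. Then the sequence $(X_i)$ is finite. If $X$ is almost homogeneous, its last term has trivial class group.
\end{thm*}
\begin{proof}
Write $\Gamma=\Gamma^\circ\times\Phi$ with $\Phi$ finite. Assume first that $\Oo(X)^*=k^*$ and $\Oo(X)^G=k$. Then $R^{G_1}$ is integral over $R^{G\times\Gamma}=k$, hence equals $k$. A unit $f\in R$ is an eigenvector of the connected group $G_1$. So $\prod_{\gamma\in\Phi}\gamma f$ is a homogeneous unit, hence a constant. Thus $f$ has weight zero and is constant. Both assumptions therefore pass to $X_1$, and by induction to all the $X_i$.

By Section \ref{Sec_Gen}, each $X_i$ has complexity one under a connected reductive group with Borel subgroup $B_i$. Let $C_i$ be the smooth projective curve with function field $K_i:=k(X_i)^{B_i}$. As $X_i$ is birational to the product of $C_i$ with a projective space, $\clg(X_i)$ is finitely generated only if $C_i\simeq\PP^1$. So $\cox(X_i)$ is finitely generated exactly when $C_i\simeq\PP^1$. If $X$ is almost homogeneous, then so is each $X_i$, and this condition always holds. It remains to rule out an infinite sequence, in which all the $C_i$ would be $\PP^1$.

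We use the notation $q,\Gamma,\Phi$ at every step. For $x\in C_i$, let $d_x$ be the greatest common divisor of the coefficients of the fiber $F_x$ in $X_i$, with $d_x=0$ if $F_x=0$. Since $K_i=K_{i+1}^\Phi$, the field $K_{i+1}$ is spanned over $K_i$ by homogeneous elements. Such an element has a divisor $q^*D$, and is an $N$th root of some $f\in K_i$ with $\divi_{X_i}(f)=ND$. Conversely, if $f\in K_i$ has divisor $N(D'-D'')$ with $D',D''$ effective, then $f$ is a constant multiple of $(s_{D'}/s_{D''})^N$, and $s_{D'}/s_{D''}\in K_{i+1}$ by connectedness of $B_{i+1}$. Hence
\[
K_{i+1}=K_i\big(f^{1/N}\ :\ f\in K_i^*,\ N\textrm{ divides }d_x\ord_x(f)\textrm{ for all }x\in C_i\big).
\]
The map $q$ is smooth and surjective, and $\Phi$ acts transitively on the fibers of $C_{i+1}\rightarrow C_i$. It follows that $d_x=e\,d_{x'}$ whenever $x'\in C_i$ lies over $x\in C_0$ with ramification index $e$. If $K_i/K_0$ is Galois, the function $x'\mapsto d_{x'}$ is thus Galois invariant, and the formula above shows that $K_{i+1}/K_0$ is Galois. So all the $K_i/K_0$ are Galois, with groups contained in $\mathrm{PGL}_2(k)$.

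A non-trivial element of such a group has two fixed points on $C_i$. Their fibers are not both zero, because $X_i$ has only constant units. So the order of this element divides a non-zero $d_x$ with $x\in C_0$, and is bounded independently of $i$. A finite subgroup of $\mathrm{PGL}_2(k)$ is cyclic, dihedral, or of order $\leq60$. Hence $K_{i+1}=K_i$ for some $i$.

Consider a torsion class in $\clg(X_{i+1})$. Like every class, it contains a $B_{i+1}$-stable divisor $P$ (\cite[\S17.1]{Tim}). Then $NP=\divi(f)$ for some $N\geq1$ and some rational $B_{i+1}$-eigenfunction $f$. For $\gamma\in\Phi$, the ratio $\gamma f/f$ lies in $K_{i+1}=K_i$. It is thus $\Phi$-invariant, hence a root of unity. So $P$ is $\Gamma$-stable, which makes it a pullback by $q$, and therefore principal. Thus $\clg(X_{i+1})$ is torsion-free, and $\cox(X_{i+1})$ is factorial by \cite[1.4.1.5]{ADHL}. The sequence stops at $X_{i+2}$ at the latest.
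\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHW} I. Arzhantsev, L. Braun, J. Hausen, M. Wrobel, \textit{Log terminal singularities, platonic tuples and iteration of Cox rings}, Eur. J. Math. 4 (2018).
\bibitem{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, \textit{Cox rings}, Cambridge University Press, 2015.
\bibitem{Braun} L. Braun, \textit{Gorensteinness and iteration of Cox rings for Fano type varieties}, arXiv:1903.07996.
\bibitem{Brion} M. Brion, \textit{Curves and divisors in spherical varieties}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997.
\bibitem{GOST} Y. Gongyo, S. Okawa, A. Sannai, S. Takagi, \textit{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015).
\bibitem{HS} J. Hausen, H. S\"u\ss, \textit{The Cox ring of an algebraic variety with torus action}, Adv. Math. 225 (2010).
\bibitem{HW} J. Hausen, M. Wrobel, \textit{On iteration of Cox rings}, arXiv:1704.06523.
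\bibitem{Jan} J. C. Jantzen, \textit{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{Knop} F. Knop, \textit{\"Uber Hilberts vierzehntes Problem f\"ur Variet\"aten mit Kompliziertheit eins}, Math. Z. 213 (1993).
\bibitem{Kol} J. Koll\'ar, \textit{Lectures on resolution of singularities}, Princeton University Press, 2007.
\bibitem{LT} K. Langlois, R. Terpereau, \textit{On the geometry of normal horospherical $G$-varieties of complexity one}, J. Lie Theory 26 (2016).
\bibitem{LL} Y. Li, Z. Li, \textit{Uniform K-stability of $G$-varieties of complexity 1}, arXiv:2407.14901.
\bibitem{LS} A. Liendo, H. S\"u\ss, \textit{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013).
\bibitem{Pan} D. Panyushev, \textit{On the conormal bundle of a $G$-stable subvariety}, Manuscripta Math. 99 (1999).
\bibitem{Pon} E. Ponomareva, \textit{Invariants of the Cox rings of low-complexity double flag varieties for classical groups}, Trans. Moscow Math. Soc. 76 (2015).
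\bibitem{Pop} V. Popov, \textit{Birational splitting and algebraic group actions}, Eur. J. Math. 2 (2016).
\bibitem{Ros} M. Rosenlicht, \textit{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).
\bibitem{Tim} D. Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
\bibitem{TZ} D. Timashev, V. Zhgoon, \textit{Hamiltonian actions on symplectic varieties with invariant Lagrangian subvarieties}, preprint, 2011.
\bibitem{V} A. Vezier, \textit{Equivariant Cox ring}, arXiv:2009.08675.
\end{thebibliography}

\end{document}
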